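\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nt}{\lfloor nt\rfloor}
\newcommand{\dbl}{d_{\rm BL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{A Lindeberg--Feller Theorem for Sequential $U$-Processes with Size-Dependent Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

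\begin{document}

\begin{abstract}
We study normalized sequential $U$-processes of a fixed order whose kernels are square-integrable and may depend on the sample size. We prove that such a process is asymptotically Gaussian if and only if its value at time one is, and that this happens if and only if the Hoeffding kernels satisfy a Lindeberg condition and have vanishing operator norms. Tightness holds with no assumption at all. This replaces the sufficient conditions of D\"obler, Kasprzak and Peccati by necessary and sufficient ones. The criterion extends to non-symmetric statistics of bounded Hoeffding order with negligible influences. In that setting, normality of a sum forces normality of each Hoeffding component, marginal normality forces joint normality, and the functional de Jong theorem needs no reinforced Lindeberg condition. Necessity is proved by a resampling argument, which uses only that Gaussian tails are lighter than Poisson tails. We give applications to random geometric graphs, quadratic estimators and changepoint statistics.
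\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X_1,\dots,X_n$ be i.i.d.\ random variables, and let $\psi=\psi^{(n)}$ be a symmetric square-integrable kernel of a fixed order $p\ge1$. The associated {\bf sequential $U$-process} is
\[
U_n(t)=\sum_{1\le i_1<\dots<i_p\le\nt}\psi(X_{i_1},\dots,X_{i_p}),\qquad t\in[0,1].
\]
Write $W_n$ for this process after centering and division by the standard deviation of $U_n(1)$. The purpose of this paper is to determine exactly when $W_n$ converges to a process
\begin{equation}\label{e:Z}
Z(t)=\sum_{k=1}^p\alpha_k\,t^{p-k}B_k(t^k),\qquad \alpha_k\ge0,\quad\sum_{k=1}^p\alpha_k^2=1,
\end{equation}
where $B_1,\dots,B_p$ are independent standard Brownian motions.

D\"obler, Kasprzak and Peccati \cite[Theorems 3.1 and 3.4]{DKP} proved this convergence under three assumptions: (a) the variances of the Hoeffding components of $W_n(1)$ converge; (b) a family of rescaled contraction norms tends to zero; (c) some of these norms do so at a polynomial rate. Assumption (b) requires finite fourth moments, and (c) is used for tightness. Our main result, Theorem \ref{t:main}, shows that under (a)
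\[
W_n\Longrightarrow Z\quad\text{if and only if}\quad W_n(1)\to N(0,1)\text{ in law}\quad\text{if and only if}\quad\text{(L) and (S) hold}.
\]
Here (L) is a Lindeberg condition on the partial integrals of the squared Hoeffding kernels, and (S) requires that their operator norms vanish. Both involve second moments only, and both follow from (b). For $p=1$ one recovers the theorems of Lindeberg--Feller and Prokhorov. Assumption (c) can always be dropped, because $(W_n)$ is tight for every sequence of kernels (Proposition \ref{p:tight}).

We deduce Theorem \ref{t:main} from a result about non-symmetric statistics, Theorem \ref{t:gen}. The classical result in that setting is de Jong's theorem \cite{dJ90}: a normalized degenerate $U$-statistic with negligible influences is asymptotically normal if its fourth moment tends to $3$. Quantitative, multivariate and infinite versions are in \cite{DP17,D23,D26}, and related bounds for symmetric kernels are in \cite{DP19,IK}. The strongest functional version we know of is \cite[Theorem 1.4]{DKP22}. It assumes convergence of fourth moments and a reinforced Lindeberg condition, and \cite[Remark 1.6(a)]{DKP22} leaves open whether the reinforcement is needed. Corollary \ref{c:dejong} shows that it is not, and that the fourth moment condition can be replaced by the one-dimensional central limit theorem (CLT) itself.

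The main difficulty is necessity. A CLT gives no control of fourth moments, and hypercontractivity is not available. Moreover, the Hoeffding components are dependent, so their non-Gaussian parts could a priori cancel. The characterizations known to us assume uniformly integrable fourth powers or rely on additional structure. They concern a fixed Wiener chaos \cite{NP05,PT05}, quadratic forms in i.i.d.\ variables indexed by graphs \cite{BDMM}, or $U$-statistics of exchangeable arrays whose normalized projections lie in a compact set \cite{LM}. See also \cite{HMP} for the limit laws of polynomials in i.i.d.\ variables. For quadratic forms, sufficient conditions that combine truncation with an eigenvalue condition go back to \cite{dJ87}.

Our argument compares two estimates for the maximum of many dependent copies of the statistic. If the limit is Gaussian, the maximum of $(4L)^L$ copies is $o(L)$. If (L) or (S) fails, we split the sample into $L$ blocks and, by resampling the blocks or changing their signs, construct copies whose maximum is of order $L$. Two known facts suggest this approach: a non-Gaussian infinitely divisible law has at least Poisson tails \cite[Section 26]{Sato}, and the norms in (L) and (S) govern the tails of $U$-statistics and Gaussian chaoses \cite{GLZ,Lat}. We also use the standard techniques of decoupling and symmetrization \cite{dlPG}. Our results are qualitative, and we do not obtain rates of convergence.

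\subsection{Notation and tightness criteria}

We write $[m]=\{1,\dots,m\}$ and $x_+=\max(x,0)$. Limits are taken as $n\to\infty$ unless stated otherwise, and the dependence on $n$ is often omitted. The symbol $\|\cdot\|$ denotes an $L^2$ norm, and $a_n\lesssim b_n$ means $a_n\le Cb_n$ with $C$ independent of $n$. Weak convergence in $D([0,1];\R^d)$ with Skorohod's $J_1$ topology is denoted by $\Longrightarrow$.

We set $\dbl(Y,Y')=\sup|\E\Phi(Y)-\E\Phi(Y')|$, where $\Phi$ ranges over the measurable $1$-Lipschitz functions bounded by $1$. The Lipschitz property refers to the Euclidean norm for vectors and to the {\it uniform} norm for processes. In particular, two sequences of processes whose distance tends to zero have the same weak limits.

A sequence $(Y_n)$ of centered random vectors with bounded second moments is {\bf asymptotically Gaussian} if the distance $\dbl$ between $Y_n$ and a centered Gaussian vector with the same covariance tends to zero. Equivalently, $Y_n\to N(0,\Sigma)$ in law along every subsequence on which the covariances converge to some $\Sigma$. Along such a subsequence $|Y_n|^2$ is uniformly integrable. A sequence $(Y_n)$ of real random variables is {\bf light} if
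\begin{equation}\label{e:light}
\lim_{t\to\infty}t^{ct}\,\limsup_{n\to\infty}\E\big[(|Y_n|-t)_+^2\big]=0\qquad\text{for every }c>0.
\end{equation}
By the uniform integrability just noted, an asymptotically Gaussian sequence is light.

We will use Aldous' criterion \cite[Theorem 1]{A78}: a sequence $(V_n)$ is tight in $D[0,1]$ if $(\|V_n\|_\infty)$ is tight and $V_n((\tau_n+\delta_n)\wedge1)-V_n(\tau_n)\to0$ in probability, for all stopping times $\tau_n\le1$ of $V_n$ and all positive constants $\delta_n\to0$.

\subsection{Plan}

Section \ref{s:setup} introduces the statistics and the norms that we use. The main results are stated in Section \ref{s:main} and applied in Section \ref{s:appl}. Section \ref{s:proofs} contains their proofs.

\section{General setup}\label{s:setup}

\subsection{Symmetric $U$-statistics and $U$-processes}\label{ss:sym}

Fix $p\ge1$. For each $n\ge p$, let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu$ on a measurable space $E$, and let $\psi\in L^2(\mu^p)$ be symmetric. Both $\mu$ and $\psi$ may depend on $n$. For a symmetric kernel $\varphi$ of order $k$, put $J_k^{(m)}(\varphi)=\sum_{1\le i_1<\dots<i_k\le m}\varphi(X_{i_1},\dots,X_{i_k})$, with $J_0^{(m)}(c)=c$. We assume that $\sigma_n^2:=\Var U_n(1)>0$, and set $W_n=(U_n-\E U_n)/\sigma_n$.

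Let $g_k(x)=\int\psi(x,y)\,\mu^{p-k}(dy)$ for $x\in E^k$. The {\bf Hoeffding kernels} are $\psi_k=\prod_{a=1}^k(I-P_a)g_k$, where $P_a$ integrates the $a$-th variable against $\mu$. We define
\begin{equation}\label{e:chi}
\chi_k=\frac{n^{p-k/2}}{\sigma_n}\,\psi_k,\qquad
M_{n,k}(t)=\frac1{\sigma_n}\binom{n-k}{p-k}J_k^{(\nt)}(\psi_k),\qquad
\alpha_k(n)=\|M_{n,k}(1)\|.
\end{equation}
The processes $M_{n,k}$ are mutually uncorrelated martingales, and the Hoeffding decomposition (see \cite[Section 2.1]{DKP}) reads
\begin{equation}\label{e:W}
W_n(t)=\sum_{k=1}^pw_{n,k}(t)M_{n,k}(t),\qquad\sup_{t\in[0,1]}|w_{n,k}(t)-t^{p-k}|\lesssim\frac1n .
\end{equation}
Here $w_{n,k}(t)=\binom{\nt-k}{p-k}/\binom{n-k}{p-k}$ if $\nt\ge k$, and $w_{n,k}(t)=t^{p-k}$ otherwise. One has
\[
\sum_{k=1}^p\alpha_k(n)^2=1,\qquad\alpha_k(n)^2=(1+o(1))\frac{\|\chi_k\|^2}{k!\,(p-k)!^2},
\]
so the norms $\|\chi_k\|$ are bounded. We denote by $Z_n$ the process \eqref{e:Z} with coefficients $\alpha_k(n)$.

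\subsection{Non-symmetric statistics}\label{ss:nonsym}

For each $n$, let now $X_1,\dots,X_N$ be independent with laws $\mu_1,\dots,\mu_N$, where $N$ and the laws may depend on $n$. Replacing $X_i$ by $(i,X_i)$, we may assume that these variables take values in disjoint spaces $\X_i$. Put $\X=\bigcup_i\X_i$ and $\nu=\sum_i\mu_i$.

For a function on $\X^k$, let $P_a$ replace an $a$-th argument lying in $\X_i$ by an integration against $\mu_i$. The $P_a$ are commuting orthogonal projections of $L^2(\nu^k)$, and so $\Pi=\prod_{a=1}^k(I-P_a)$ is an orthogonal projection as well. A kernel $f\in L^2(\nu^k)$ is {\bf canonical} if it is symmetric, vanishes whenever two arguments lie in the same $\X_i$, and satisfies $P_af=0$ a.e.\ for all $a$. For such a kernel we put
\[
I_k(f)=\sum_{i_1<\dots<i_k}f(X_{i_1},\dots,X_{i_k}),\qquad\text{so that}\quad\E[I_k(f)^2]=\|f\|^2/k!.
\]
A {\bf statistic of order at most $p$} is a random variable $F=\sum_{k=1}^pI_k(f_k)$ with canonical kernels $f_k$. These are exactly the centered square-integrable functions of the sample whose Hoeffding decomposition $F=\sum_{J\subseteq[N]}F_J$ has no terms with $|J|>p$. The {\bf maximal influence} of $F$ is
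\begin{equation}\label{e:rho}
\rho(F)^2=\max_{i\in[N]}\sum_{J\ni i}\E[F_J^2]=\max_{i\in[N]}\sum_{k=1}^p\frac1{(k-1)!}\int_{\X_i\times\X^{k-1}}f_k^2\,d\nu^k .
\end{equation}
Note that $\rho$ is a seminorm. In the setting of Section \ref{ss:sym}, symmetry gives $\rho(W_n(1))^2\le p/n$.

\subsection{Contractions and operator norms}

The following definitions apply to $(\X,\nu)$ and, taking $N=1$, to $(E,\mu)$. For a symmetric $f\in L^2(\nu^k)$, set
\begin{align*}
H_rf(x)&=\int f(x,y)^2\,\nu^{k-r}(dy),\quad x\in\X^r,&&0\le r\le k,\\
\|f\|_{(r)}&=\sup\Big\{\int f\,(a\otimes b)\,d\nu^k:\ \|a\|_{L^2(\nu^r)}=\|b\|_{L^2(\nu^{k-r})}=1\Big\},&&1\le r<k.
\end{align*}
Thus $H_kf=f^2$, $H_0f=\|f\|^2$, and $\|f\|_{(r)}$ is the norm of the integral operator $L^2(\nu^r)\to L^2(\nu^{k-r})$ with kernel $f$. In the notation of \cite{DKP}, $H_rf$ is the contraction $f\star_k^{k-r}f$. For a symmetric square-integrable $h$ of order at least $r$, we also write $(f\star_r^rh)(y,z)=\int f(x,y)h(x,z)\,\nu^r(dx)$.

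\begin{lemma}\label{l:norms}
Let $f,g\in L^2(\nu^k)$ be symmetric, and let $h$ be as above. Then:
\begin{enumerate}
\item[(a)] $\|\sqrt{H_rf}-\sqrt{H_rg}\|\le\|f-g\|$ and $\big|\|f\|_{(r)}-\|g\|_{(r)}\big|\le\|f-g\|$;
\item[(b)] $\|f\star_r^rh\|\le\|f\|_{(r)}\|h\|$ and $\|f\|_{(r)}^2\le\|f\star_r^rf\|$;
\item[(c)] if $g$ is bounded, then $\sup H_r(\Pi g)\le4^k\sup H_rg$ and $\|\Pi g\|_{(r)}\le\|g\|_{(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality and the fact that the Hilbert--Schmidt norm dominates the operator norm. Let $T$ be the operator with kernel $f$. Then $(f\star_r^rh)(\cdot,z)=Th(\cdot,z)$, and $f\star_r^rf$ is the kernel of $TT^*$, which gives (b). By Jensen's inequality, no $P_a$ increases the norm $\sup_{x\in\X^r}\|g(x,\cdot)\|$, whether or not $g$ is symmetric. This gives the first claim of (c). The second holds because the operator with kernel $\Pi g$ is the operator with kernel $g$ composed with two orthogonal projections.
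\end{proof}

\section{Weak convergence of $U$-processes}\label{s:main}

\subsection{Main results}

\begin{theorem}[\bf Lindeberg--Feller theorem for $U$-processes]\label{t:main}
In the setting of Section \ref{ss:sym}, the following are equivalent:
\begin{enumerate}
\item[(i)] $W_n(1)$ converges in law to $N(0,1)$;
\item[(ii)] $\dbl(W_n,Z_n)\to0$;
\item[(iii)] the kernels $\chi_k$ defined in \eqref{e:chi} satisfy
\begin{align}
&\int H_r\chi_k\,\one\{H_r\chi_k>\eps n^r\}\,d\mu^r\to0&&\text{for all }1\le r\le k\le p\text{ and }\eps>0,\tag{L}\\
&\|\chi_k\|_{(r)}\to0&&\text{for all }1\le r<k\le p;\tag{S}
\end{align}
\item[(iv)] the sequence $(W_n(1))$ is light.
\end{enumerate}
Moreover, for $Z$ as in \eqref{e:Z}, one has $W_n\Longrightarrow Z$ if and only if {\rm (L)} and {\rm (S)} hold and $\alpha_k(n)\to\alpha_k$ for every $k$.
\end{theorem}

Tightness holds whether or not the limit points are Gaussian.

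\begin{proposition}[\bf Tightness]\label{p:tight}
In the setting of Section \ref{ss:sym}, the sequence $(W_n)$ is always tight in $D[0,1]$.
\end{proposition}

\begin{remark}
Let $p=2$, and put $h(x)=\int\psi_2(x,y)^2\mu(dy)$. Conditions (L) and (S) say that the following four quantities tend to zero for every $\eps>0$:
\[
\frac{n^3}{\sigma_n^2}\int_{\{n|\psi_1|>\eps\sigma_n\}}\psi_1^2\,d\mu,\quad
\frac{n^2}{\sigma_n^2}\int_{\{nh>\eps\sigma_n^2\}}h\,d\mu,\quad
\frac{n^2}{\sigma_n^2}\int_{\{|\psi_2|>\eps\sigma_n\}}\psi_2^2\,d\mu^2,\quad
\frac n{\sigma_n}\|\psi_2\|_{(1)}.
\]
\end{remark}

\begin{remark}
(i) Theorem \ref{t:main} contains \cite[Theorems 3.1 and 3.4]{DKP}. The assumptions of the first of these theorems imply the assumptions (a'), (b'), (c') of the second \cite[Remark 3.6]{DKP}. Condition (a') is the convergence of the $\alpha_k(n)$. Among the requirements of (b') are $n^{-r/2}\|H_r\chi_k\|\to0$ for $1\le r\le k$, and $\|\chi_k\star_r^r\chi_k\|\to0$ for $1\le r<k$. The former gives (L) by Markov's inequality, and the latter is equivalent to (S) by Lemma \ref{l:norms}(b).

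(ii) Suppose that $\mu$ and $\psi\in L^2(\mu^p)$ do not depend on $n$, and that $\psi_1\ne0$. Then $\chi_1$ is a bounded multiple of $\psi_1$, and $\|\chi_k\|\to0$ for $k\ge2$. Hence (L) and (S) hold, which is the invariance principle of Miller and Sen \cite{MS}. Condition (b') fails here as soon as $\psi_1\notin L^4(\mu)$.

(iii) The tail condition \eqref{e:light} is sharp, in the sense that no single value of $c$ suffices. Take $p=1$, and let $\psi$ be the indicator of a set of measure $a/n$. Then $W_n(1)$ converges to a standardized Poisson variable with parameter $a$, and the limit in \eqref{e:light} is zero for all $c<\sqrt a$.
\end{remark}

\subsection{Extension to non-symmetric statistics and to vectors}

\begin{theorem}[\bf Statistics of bounded order]\label{t:gen}
Let $F_n=\sum_{k=1}^pI_k(f_k)$ be statistics of order at most $p$ with $\sup_n\E[F_n^2]<\infty$. The following are equivalent:
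\begin{enumerate}
\item[(i)] $\rho(F_n)\to0$ and $(F_n)$ is asymptotically Gaussian;
\item[(ii)] $\rho(F_n)\to0$ and $(F_n)$ is light;
\item[(iii)] the kernels satisfy
\begin{align}
&\int H_rf_k\,\one\{H_rf_k>\eps\}\,d\nu^r\to0&&\text{for all }1\le r\le k\le p\text{ and }\eps>0,\tag{L'}\\
&\|f_k\|_{(r)}\to0&&\text{for all }1\le r<k\le p.\tag{S'}
\end{align}
\end{enumerate}
\end{theorem}

For a given array of samples, let $\cG$ be the class of sequences $(F_n)$ that satisfy these conditions. In the next statement, $\widehat M_n$ denotes the centered Gaussian step process with the same covariance function as $M_n$.

\begin{theorem}[\bf Joint and functional convergence]\label{t:vec}
The class $\cG$ is stable under linear combinations with bounded deterministic coefficients, under passing to a Hoeffding component $I_k(f_k)$, and under conditioning on $(X_i)_{i\in A_n}$ for deterministic sets $A_n\subseteq[N]$. If $(F_n^1),\dots,(F_n^d)\in\cG$, then the vectors $\mathbf F_n=(F_n^1,\dots,F_n^d)$ are asymptotically Gaussian, and the processes
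\[
M_n(t)=\E[\mathbf F_n\mid X_1,\dots,X_{\lfloor Nt\rfloor}],\qquad t\in[0,1],
\]
satisfy $\dbl(M_n,\widehat M_n)\to0$.
\end{theorem}

In view of \eqref{e:W}, this covers vectors of symmetric $U$-processes built on one sample. If each coordinate satisfies the CLT at time one, then the distance between the vector and the Gaussian process with the same covariance tends to zero. This improves \cite[Theorems 3.11 and 3.12]{DKP}.

\begin{corollary}[\bf Functional de Jong theorem]\label{c:dejong}
Let $p_1<\dots<p_d$, and let $F_n^j=I_{p_j}(f^j)$ have variance one and satisfy $\rho(F_n^j)\to0$. Assume that each $F_n^j$ converges in law to $N(0,1)$; by \cite{dJ90}, this is the case if $\E[(F_n^j)^4]\to3$. Assume also that the variance of the $j$-th coordinate of $M_n(t)$ converges to $v_j(t)$ for every $t$, where $v_j$ is continuous. Then $M_n\Longrightarrow(B_1\circ v_1,\dots,B_d\circ v_d)$, with independent standard Brownian motions $B_j$.
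\end{corollary}

\begin{proof}
The coordinates of $\widehat M_n$ are independent Brownian motions evaluated at the variance functions. These functions are monotone and have continuous limits, so they converge uniformly. Now apply Theorem \ref{t:vec}.
\end{proof}

\begin{remark}
Besides the fourth moment condition, \cite[Theorem 1.4]{DKP22} requires that each coordinate $F$ satisfy $\rho(F)^2\max_J\E[F_J^4]/\E[F_J^2]^2\to0$. The arXiv version of that theorem lists the continuity of the limit among its conclusions, but continuity has to be assumed. Indeed, if $N=n^2$ and $F_n$ is the normalized sum of the first $n$ of $N$ independent signs, then $v=\one_{(0,1]}$.
\end{remark}

\subsection{Connection to changepoint analysis}

Return to Section \ref{ss:sym}, with $p=2$ and $\int\psi\,d\mu^2=0$. The changepoint process of Cs\"org\H{o} and Horv\'ath \cite{CH} is $Y_n(t)=\sum_{i\le\nt<j\le n}\psi(X_i,X_j)$. The next result removes the contraction assumptions from \cite[Theorem 3.10]{DKP}.

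\begin{corollary}
Suppose that $W_n(1)\to N(0,1)$ in law and that $\alpha_k(n)\to\alpha_k$ for $k=1,2$. Then $Y_n/\sigma_n\Longrightarrow\alpha_1A+\sqrt2\,\alpha_2b$, where $A(t)=(1-t)B(t)+t(B(1)-B(t))$, $B$ is a standard Brownian motion, and $b$ is an independent Brownian bridge.
\end{corollary}

\begin{proof}
Let $W_n'$ be the analogue of $W_n$ for the reversed sample. With $m=\nt$,
\[
Y_n(t)/\sigma_n=W_n(1)-W_n(t)-W_n'(1-m/n).
\]
By Theorem \ref{t:main}, each term converges weakly to a continuous process, so $(Y_n/\sigma_n)$ is tight. By \eqref{e:W} and Theorem \ref{t:vec}, each term belongs to $\cG$ for fixed $t$. Hence the finite-dimensional distributions are asymptotically Gaussian. Finally,
\[
Y_n(t)=\Big[(n-m)\sum_{i\le m}\psi_1(X_i)+m\sum_{j>m}\psi_1(X_j)\Big]+\sum_{i\le m<j}\psi_2(X_i,X_j).
\]
The two parts are uncorrelated. After division by $\sigma_n$, their covariances converge to those of $\alpha_1A$ and $\sqrt2\,\alpha_2b$, respectively.
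\end{proof}

\section{Applications}\label{s:appl}

\subsection{Subgraph counting in random geometric graphs}

Let $\mu$ be a fixed law on $\R^d$ with a bounded, a.e.\ continuous density, and let $t_n\to0$ be positive radii. Join two sample points if their distance is less than $t_n$. Fix a connected graph $\Gamma$ on $p\ge2$ vertices, and let $\psi(x_1,\dots,x_p)$ be the indicator that $x_1,\dots,x_p$ induce a copy of $\Gamma$. We assume that $\Gamma$ is feasible, meaning that $\int\psi\,d\mu^p>0$ for every $n$.

The functional CLT in \cite[Theorem 4.2]{DKP} requires $t_n^d\gg n^{-p/(p-1)+\delta}$ for some $\delta>0$. When $\mu$ is uniform, it also requires $t_n^d\ll n^{-1/2-\delta}$. We obtain the exact range.

\begin{theorem}
In this setting, $\dbl(W_n,Z_n)\to0$ if and only if $n^pt_n^{d(p-1)}\to\infty$.
\end{theorem}

\begin{proof}
Put $\tau=t_n^d$ and $\lambda=n\tau$, so that the condition reads $n\lambda^{p-1}\to\infty$. Since $\Gamma$ is connected and the density is bounded,
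\begin{equation}\label{e:gk}
0\le g_k(x)\lesssim\tau^{p-k}\,\one\{\operatorname{diam}\{x_1,\dots,x_k\}\le pt_n\},\qquad1\le k\le p.
\end{equation}
Assume that $n\lambda^{p-1}\to\infty$. The variance estimates of \cite[Proposition 4.1]{DKP}, applied along subsequences on which $\lambda$ converges in $[0,\infty]$, give $\sigma_n^2\gtrsim n(\lambda^{p-1}+\lambda^{2p-3})$. From \eqref{e:gk} we get $H_rg_k\lesssim\tau^{2p-k-r}$ for $1\le r\le k$. Schur's test gives $\|g_k\|_{(r)}^2\lesssim\tau^{p-r}\tau^{p-k+r}=\tau^{2p-k}$ for $1\le r<k$. By Lemma \ref{l:norms}(c),
\[
n^{-r}\sup H_r\chi_k\lesssim\lambda^{2p-k-r}/\sigma_n^2,\qquad\|\chi_k\|_{(r)}^2\lesssim\lambda^{2p-k}/\sigma_n^2.
\]
All the exponents of $\lambda$ lie in $[0,2p-2]$. So these quantities are at most a constant times
\[
\frac{1+\lambda^{2p-2}}{\sigma_n^2}\lesssim\frac1{n\lambda^{p-1}}+\tau\to0.
\]
Thus (L) and (S) hold, and Theorem \ref{t:main} applies.

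Conversely, suppose that $n\lambda^{p-1}$ is bounded along a subsequence. There $\lambda\to0$, and \eqref{e:gk} gives $\sigma_n^2\lesssim\sum_kn^{2p-k}\|g_k\|^2\lesssim\sum_kn\lambda^{2p-k-1}\lesssim1$. Since $U_n(1)$ is integer-valued, $W_n(1)$ cannot converge to $N(0,1)$.
\end{proof}

\subsection{$U$-statistics of order 2 with a dominant diagonal component}

Let $p=2$ and $k_n=\|\psi\|^2$. Robins, Li, Tchetgen and van der Vaart \cite{RLTV} prove CLTs for kernels that satisfy, among other conditions,
\begin{equation}\label{e:quad}
k_n/n\to\infty,\qquad\sup_n\|\psi\|_{(1)}<\infty .
\end{equation}

\begin{corollary}
Under \eqref{e:quad}, one has $W_n\Longrightarrow(B(t^2))_{t\in[0,1]}$ if and only if $W_n(1)\to N(0,1)$ in law.
\end{corollary}

\begin{proof}
Both $\|\psi_1\|$ and $|\int\psi\,d\mu^2|$ are at most $\|\psi\|_{(1)}$. Hence $\|\psi_2\|^2=k_n-O(1)$ and $\alpha_1(n)^2\lesssim n/k_n\to0$. Apply Theorem \ref{t:main}.
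\end{proof}

Consequently, the four additional assumptions of \cite[Theorem 4.7]{DKP} can be removed. For the wavelet and Fourier kernels of \cite[Theorem 4.9]{DKP}, the functional CLT holds on the whole range $n\ll k_n\ll n^2$ covered there by the one-dimensional CLT.

\section{Technical results and proofs of main statements}\label{s:proofs}

In Sections \ref{ss:dec}--\ref{ss:suff} we work in the setting of Theorem \ref{t:gen}. Note that the norms $\|f_k\|$ are bounded. By {\it signs} we mean independent uniform $\{-1,1\}$-valued variables.

\subsection{Light sequences and decoupling}\label{ss:dec}

\begin{lemma}\label{l:light}
Sums, bounded deterministic multiples and conditional expectations of light sequences are light. If $(Y_n)$ is light, then:
\begin{enumerate}
\item[(a)] $\lim_{K\to\infty}\limsup_n\E(Y_n^2-K)_+=0$;
\item[(b)] there are numbers $\gamma_L$, with $\gamma_L/L\to0$ as $L\to\infty$, such that $\limsup_n\E Y_n^*\le\gamma_L$ whenever $Y_n^*$ is the maximum of at most $(4L)^L$ random variables, each distributed as $|Y_n|$.
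\end{enumerate}
\end{lemma}

\begin{proof}
The function $y\mapsto(|y|-t)_+^2$ is convex, and $(|y+y'|-t)_+\le(|y|-t/2)_++(|y'|-t/2)_+$. As $c$ is arbitrary in \eqref{e:light}, the first assertion follows. Part (a) follows from $(y^2-4t^2)_+\le4(|y|-t)_+^2$.

For (b), let $\Theta(t)=\limsup_n\E[(|Y_n|-t)_+^2]$. Bounding a maximum by a sum, we get $\E[(Y_n^*-t)_+^2]\le(4L)^L\,\E[(|Y_n|-t)_+^2]$. So we may take
\[
\gamma_L=\inf_{t>0}\Big\{t+\big((4L)^L\Theta(t)\big)^{1/2}\Big\}.
\]
Given $\eta>0$, condition \eqref{e:light} with $c=2/\eta$ yields $\Theta(\eta L)\le(\eta L)^{-2L}$ for large $L$. Hence $\gamma_L\le\eta L+o(1)$ as $L\to\infty$.
\end{proof}

Fix $k\in[p]$. Let $X^1,\dots,X^k$ be independent copies of the sample $(X_i)_{i\in[N]}$, and let $e^a=(e_i^a)_{i\in[N]}$, $a\in[k]$, be signs independent of them. Define
\begin{equation}\label{e:G}
G=G_n=\sum_{i_1,\dots,i_k=1}^Ne^1_{i_1}\cdots e^k_{i_k}\,f_k(X^1_{i_1},\dots,X^k_{i_k})=\sum_{i=1}^Ne_i^1\xi_i .
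\end{equation}
Here $\xi_i$ is a function of $X_i^1$ and of $(X^a,e^a)_{a\ge2}$. The next lemma rules out cancellations between different orders.

\begin{lemma}\label{l:dec}
If $(F_n)$ is light, then so is $(G_n)$.
\end{lemma}

\begin{proof}
Let $X^0$ be a further independent copy of the sample, and let $s\in[0,1/k]^k$. Choose independent labels $\omega_i$, equal to $a\in[k]$ with probability $s_a$ and to $0$ otherwise. The vector $(X_i^{\omega_i})_{i\in[N]}$ has the law of the sample. Evaluate $F_n$ at this vector, and take the conditional expectation given $X^1,\dots,X^k$. Terms that contain a label $0$ vanish, since the kernels are canonical. By Lemma \ref{l:light}, the resulting sequence
\[
T_n(s)=\sum_{l=1}^p\ \sum_{i_1<\dots<i_l}\ \sum_{a_1,\dots,a_l=1}^ks_{a_1}\cdots s_{a_l}\,f_l(X_{i_1}^{a_1},\dots,X_{i_l}^{a_l})
\]
is light for each $s$. It is a polynomial in $s$ of degree at most $p$, and its coefficient of $s_1\cdots s_k$ is $\sum_{i_1,\dots,i_k}f_k(X^1_{i_1},\dots,X^k_{i_k})$. By Lagrange interpolation, this coefficient is a linear combination of finitely many values $T_n(s)$, with nodes and weights that depend only on $k$ and $p$. It is therefore light.

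We now insert the signs $e^1,\dots,e^k$, one family at a time. Before step $a$, the sum has the form $S=\sum_iz_i$, where the $z_i$ are independent and centered given all variables other than $X^a$. For $A\subseteq[N]$, the partial sum $S_A=\sum_{i\in A}z_i$ is thus a conditional expectation of $S$. For convex $\Phi\ge0$ it follows that
\[
\E\Phi(S_A-S_{A^c})\le\tfrac12\E\Phi(2S)+\tfrac12\E\Phi(-2S).
\]
Taking $\Phi(y)=(|y|-t)_+^2$ and averaging over $A=\{i:e_i^a=1\}$, we see that $\sum_ie_i^az_i$ is light if $S$ is.
\end{proof}

\subsection{Necessity of the Lindeberg condition}

In this subsection and the next, we assume condition (ii) of Theorem \ref{t:gen}. We fix $k$, write $f=f_k$, and let $\gamma_L$ be the numbers that Lemma \ref{l:light} associates with $(G_n)$.

\begin{proposition}\label{p:L}
Condition {\rm (L')} holds, and $m_n:=\E\max_i|\xi_i|\to0$.
\end{proposition}

\begin{proof}
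For $1\le r\le k$, put
\[
q_i=\E[\xi_i^2\mid X^1,\dots,X^r]=\sum_{\mathbf j\in[N]^{r-1}}H_rf(X_i^1,Y_{\mathbf j}),\qquad Y_{\mathbf j}=(X^2_{j_2},\dots,X^r_{j_r}).
\]
For $r=1$ this means $q_i=H_1f(X_i^1)$. Note that $\E\sum_iq_i=\|f\|^2$. We prove by induction on $r$ that
\begin{equation}\label{e:Ar}
\E\sum_iq_i\one\{q_i>\eps\}\to0\qquad\text{for every }\eps>0.
\end{equation}
The summands of $q_i$ are nonnegative, so the left-hand side dominates $\int H_rf\,\one\{H_rf>\eps\}\,d\nu^r$. Thus \eqref{e:Ar} implies (L') at level $r$. We may therefore assume that (L') holds at all levels $1\le b<r$, an assumption that is void for $r=1$.

\smallskip
\noindent{\it Step 1: conditional influences are small.}
Let $u_i=\E[q_i\mid X^2,\dots,X^r]$. Then $u_i=\sum_{\mathbf j}h_i(Y_{\mathbf j})$, where $h_i(y)=\int H_rf(x,y)\,\mu_i(dx)$. By \eqref{e:rho}, $\E u_i\le(k-1)!\,\rho(F_n)^2$.

Fix $\mathbf j$, and group the terms $h_i(Y_{\mathbf j'})$ of $u_i$ according to the set $B\subseteq\{2,\dots,r\}$ of coordinates at which $\mathbf j'$ agrees with $\mathbf j$. Given $Y_{\mathbf j}=y$, the terms of one group have total conditional expectation at most $\int H_{|B|+1}f(x,y_B)\,\mu_i(dx)$. This equals $\E u_i$ if $B=\emptyset$, and it is at most $H_{|B|}f(y_B)$ in general. By Jensen's inequality,
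\[
\E[u_i\wedge1\mid Y_{\mathbf j}=y]\le(k-1)!\,\rho(F_n)^2+\sum_{B\ne\emptyset}\big(H_{|B|}f(y_B)\wedge1\big).
\]
Multiply by $h_i(y)$, integrate against the law of $Y_{\mathbf j}$, and sum over $i$ and $\mathbf j$. Since $\sum_ih_i=H_{r-1}f$, we obtain
\[
\E\sum_iu_i(u_i\wedge1)\le(k-1)!\,\rho(F_n)^2\|f\|^2+\sum_{b=1}^{r-1}\binom{r-1}b\int H_bf\,(H_bf\wedge1)\,d\nu^b .
\]
For every $\eta>0$, the last integral is at most $\eta\|f\|^2+\int H_bf\,\one\{H_bf>\eta\}\,d\nu^b$. So the right-hand side tends to zero, and $\max_iu_i\to0$ in probability.

\smallskip
\noindent{\it Step 2: resampling.}
Fix $\eps>0$, and put $\zeta_i=|\xi_i|\one\{q_i>\eps\}$. We claim that $\max_i\zeta_i\to0$ in probability. Let $\cH=\sigma(X^a,e^a:a\ge2)$. Given $\cH$, the $\zeta_i$ are independent, and $\P(\zeta_i>0\mid\cH)\le u_i/\eps$. Fix an integer $L\ge1$. The event $\Omega_L=\{\max_iu_i\le\eps/L\}$ belongs to $\cH$, and its probability tends to one by Step 1.

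Keep $(X^a,e^a)_{a\ge2}$, and take $L$ independent copies of $(X^1,e^1)$. Denote by $e_{i,m},\xi_{i,m},\zeta_{i,m}$ the versions of $e^1_i,\xi_i,\zeta_i$ built from the $m$-th copy. Let $\omega_1,\dots,\omega_N$ be uniform on $[L]$, independent of each other and of everything else, and set
\[
S_{l,m}=\sum_{i:\,\omega_i=l}e_{i,m}\xi_{i,m},\qquad l,m\in[L].
\]
For $\theta\in\{-1,1\}^L$ and $(m_1,\dots,m_L)\in[L]^L$, the sum $\sum_l\theta_lS_{l,m_l}$ has the law of $G$, as one sees by conditioning on $\omega$. There are $(2L)^L$ such sums, and the largest of their absolute values is $\sum_l\max_m|S_{l,m}|$. Hence Lemma \ref{l:light}(b) gives
\[
\limsup_n\ L\,\E\max_m|S_{1,m}|\le\gamma_L .
\]
For signs $e_i$ and real $a_i$, one has $\E|\sum_ie_ia_i|\ge\max_i|a_i|$. Integrating first over the $e_{i,m}$, we deduce that
\[
\E\max_m|S_{1,m}|\ge\E\zeta^*,\qquad\text{where }\zeta^*=\max_{i,m}\zeta_{i,m}\one\{\omega_i=1\}.
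\]
Let $s>0$ and $\pi_i=\P(\zeta_i>s\mid\cH)$. On $\Omega_L$ we have $\pi_i\le1/L$, whence $1-(1-\pi_i)^L\ge L\pi_i-\binom L2\pi_i^2\ge L\pi_i/2$. Therefore, on $\Omega_L$,
\begin{align*}
\P(\zeta^*>s\mid\cH)&=1-\prod_i\Big(1-\frac{1-(1-\pi_i)^L}L\Big)\\
&\ge1-\prod_i\Big(1-\frac{\pi_i}2\Big)\ge\frac12\,\P\big(\max_i\zeta_i>s\mid\cH\big).
\end{align*}
The last inequality uses the concavity of $x\mapsto1-\prod_i(1-x\pi_i)$ on $[0,1]$. Integrating over $s$ gives $\limsup_n\E[\one_{\Omega_L}\max_i\zeta_i]\le2\gamma_L/L$. Since $\P(\Omega_L)\to1$ and $L$ is arbitrary, the claim follows.

\smallskip
\noindent{\it Step 3: conclusion.}
The number of indices $i$ with $q_i>\eps$ has mean at most $\|f\|^2/\eps$. Together with Step 2, this shows that $\Sigma:=\sum_i\zeta_i^2\to0$ in probability. Moreover $\Sigma\le\sum_i\xi_i^2=\E[G^2\mid X^1,\cH]$, so that
\[
\E\Sigma\le\E[\Sigma\wedge K]+\E(G^2-K)_+\qquad\text{for every }K>0.
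\]
By Lemma \ref{l:light}(a), $\E\Sigma\to0$. Since $\E\Sigma$ equals the left-hand side of \eqref{e:Ar}, the induction is complete.

Finally, take $r=k$. Given $X^1,\dots,X^k$, the variable $\xi_i$ is a polynomial of degree $k-1$ in signs, with second moment $q_i$. By Bonami's inequality \cite[Section 9.1]{OD}, its conditional fourth moment is at most $9^{k-1}q_i^2$. Hence
\begin{align*}
\E\max_i\xi_i^2&\le\E\sum_i\xi_i^2\one\{q_i>\eps\}+\Big(\E\sum_i\xi_i^4\one\{q_i\le\eps\}\Big)^{1/2}\\
&\le o(1)+\big(9^{k-1}\eps\|f\|^2\big)^{1/2}.
\end{align*}
Letting $\eps\to0$ shows that $m_n\to0$.
\end{proof}

\subsection{Necessity of the spectral condition}

\begin{lemma}\label{l:signs}
Let $a_1,\dots,a_N\in\R$, let the $e_i$ be signs, and let the $\omega_i$ be uniform on $[L]$, all independent. Then
\[
\E\max_{\theta\in\{-1,1\}^L}\Big|\sum_i\theta_{\omega_i}e_ia_i\Big|\ge\frac{\sqrt L}2\,\E\Big|\sum_ie_ia_i\Big|-\frac L2\max_i|a_i|.
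\]
\end{lemma}

\begin{proof}
The left-hand side equals $L\,\E|S|$, where $S=\sum_ie_ia_i\one\{\omega_i=1\}$. Put $a=\max_i|a_i|$ and $s=(\E S^2)^{1/2}=(\sum_ia_i^2/L)^{1/2}$. Then $\E S^4\le3s^4+a^2s^2$. If $a<s$, H\"older's inequality gives $\E|S|\ge s^3/(\E S^4)^{1/2}\ge s/2$. So $\E|S|\ge(s-a)/2$ in all cases. It remains to note that $\sqrt L\,s\ge\E|\sum_ie_ia_i|$.
\end{proof}

We apply this lemma to two different families of signs, and gain a factor $\sqrt L$ each time.

\begin{proposition}\label{p:S}
Condition {\rm (S')} holds.
\end{proposition}

\begin{proof}
Fix $1\le r<k$. Write $G=G(\bU,\bV)$, where $\bU=(X^a,e^a)_{a\le r}$ and $\bV=(X^a,e^a)_{a>r}$ are independent.

\smallskip
\noindent{\it Step 1: bounded test functions.}
We show that
\[
c_n:=\sup_{|\beta|,|\beta'|\le1}\E[G\,\beta(\bU)\beta'(\bV)]\to0 .
\]
Fix $L$, and let $\omega_i,\omega_i'$ be independent uniform labels in $[L]$. For $\theta,\theta'\in\{-1,1\}^L$, obtain $\bU^\theta$ from $\bU$ by replacing each $e_i^1$ with $\theta_{\omega_i}e_i^1$. Obtain $\bV^{\theta'}$ from $\bV$ by replacing each $e_i^k$ with $\theta'_{\omega_i'}e_i^k$. Each of the $4^L$ variables $G(\bU^\theta,\bV^{\theta'})$ has the law of $G$. Let $G^*$ be the largest of their absolute values.

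Take $|\beta|\le1$, and put $\bar G(v)=\E[\beta(\bU)G(\bU,v)]$ and $m(v)=\E\max_i|\xi_i(\bU,v)|$. Then $\E m(\bV)=m_n$. For fixed $v$, Lemma \ref{l:signs} applied to the signs $e^1$ gives
\[
\E\max_\theta|G(\bU^\theta,v)|\ge\frac{\sqrt L}2\,\E|G(\bU,v)|-\frac L2m(v)\ge\frac{\sqrt L}2|\bar G(v)|-\frac L2m(v).
\]
Condition on $(\bV,\omega')$, and use this inequality at each of the $2^L$ points $v=\bV^{\theta'}$. This yields
\[
\E G^*\ge\frac{\sqrt L}2\,\E\max_{\theta'}|\bar G(\bV^{\theta'})|-2^{L-1}L\,m_n .
\]
We can also write $G=\sum_ie_i^k\xi_i'$. By the symmetry of $f$, the vector $(\xi_i')$ has the law of $(\xi_i)$. Hence $\bar G(\bV)=\sum_ie_i^k\bar\xi_i$, where $\bar\xi_i=\E[\beta(\bU)\xi_i'\mid\bV]$ does not depend on $e^k$, and $\E\max_i|\bar\xi_i|\le m_n$. A second application of Lemma \ref{l:signs} gives
\[
\E G^*\ge\frac L4\,\E|\bar G(\bV)|-C_Lm_n\ge\frac L4\,\E[G\,\beta(\bU)\beta'(\bV)]-C_Lm_n
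\]
for every $|\beta'|\le1$, where $C_L$ depends only on $L$. Take the supremum over $\beta$ and $\beta'$. By Proposition \ref{p:L} and Lemma \ref{l:light}(b), $\limsup_nc_n\le4\gamma_L/L$. Letting $L\to\infty$ gives $c_n\to0$.

\smallskip
\noindent{\it Step 2: square-integrable test functions.}
Let $a\in L^2(\nu^r)$ and $b\in L^2(\nu^{k-r})$ have norm one. Put
\[
\beta=\sum_{i_1,\dots,i_r}e^1_{i_1}\cdots e^r_{i_r}\,a(X^1_{i_1},\dots,X^r_{i_r}),
\]
and define $\beta'$ in the same way from $b$ and $\bV$. Then $\beta$ and $\beta'$ are independent, $\E\beta^2=\E\beta'^2=1$, and $\E[G\beta\beta']=\int f\,(a\otimes b)\,d\nu^k$.

For $K>0$, the variable $\Delta=\beta\beta'\one\{\max(|\beta|,|\beta'|)>K\}$ satisfies $\E\Delta^2\le1$ and $\E|\Delta|\le2/K$. The difference $\beta\beta'-\Delta$ is a product of a function of $\bU$ and a function of $\bV$, both bounded by $K$. Using $|G|\le t+(|G|-t)_+$ to bound $\E[G\Delta]$, we obtain
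\[
\|f\|_{(r)}\le K^2c_n+\frac{2t}K+\big(\E[(|G|-t)_+^2]\big)^{1/2}.
\]
Let $n\to\infty$, then $K\to\infty$, and then $t\to\infty$.
\end{proof}

\subsection{Sufficiency}\label{ss:suff}

We now assume (L') and (S'). We truncate the kernels, and then estimate cumulants.

\begin{lemma}\label{l:trunc}
There are numbers $\delta_n\to0$ and canonical kernels $f_k'$ such that $\|f_k-f_k'\|\to0$, and such that $P_af_k'=0$ and $H_rf_k'\le\delta_n^2$ everywhere, for all $a,r\in[k]$. These kernels satisfy {\rm (S')}.
\end{lemma}

\begin{proof}
Choose $\eps_n\to0$ so slowly that (L') holds with $\eps=\eps_n$. Set
\[
\tilde f_k(x)=f_k(x)\prod_{\emptyset\ne A\subseteq[k]}\one\{H_{|A|}f_k(x_A)\le\eps_n\}.
\]
This kernel is symmetric and vanishes wherever $f_k$ does. It satisfies $H_r\tilde f_k\le\eps_n$ everywhere for $1\le r\le k$, and in particular it is bounded. Moreover,
\[
\|f_k-\tilde f_k\|^2\le\sum_{r=1}^k\binom kr\int H_rf_k\,\one\{H_rf_k>\eps_n\}\,d\nu^r\to0 .
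\]
Let $f_k'=\Pi\tilde f_k$ and $\delta_n^2=4^p\eps_n$. Since $\Pi f_k=f_k$ a.e., we have $\|f_k-f_k'\|\le\|f_k-\tilde f_k\|$. The remaining claims follow from Lemma \ref{l:norms}(a) and (c).
\end{proof}

The next proof combines the diagram method of Leonov and Shiryaev \cite{LS} with an iterated H\"older inequality in the spirit of Finner \cite{Fin}.

\begin{proposition}\label{p:cum}
For every $q\ge3$ and all $k_1,\dots,k_q\in[p]$, the joint cumulant of $I_{k_1}(f'_{k_1}),\dots,I_{k_q}(f'_{k_q})$ tends to zero.
\end{proposition}

\begin{proof}
Write $\varphi_a=f'_{k_a}$, $\delta=\delta_n$, and let $\Xi$ be the counting measure of the points $X_1,\dots,X_N$. Then $k_a!\,I_{k_a}(\varphi_a)=\int\varphi_a\,d\Xi^{k_a}$.

For a finite set $B$ and a partition $\sigma$ of $B$, let $\mu_i^\sigma$ be the law on $\X^B$ of a vector whose coordinates have law $\mu_i$, coincide within each block of $\sigma$, and are independent across blocks. Put $\nu^\sigma=\sum_i\mu_i^\sigma$. Every one-dimensional marginal of $\nu^\sigma$ equals $\nu$. Since cumulants are additive over independent summands, the signed measure
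\[
\kappa_B=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\,\nu^\sigma
\]
assigns to $\prod_{j\in B}A_j$ the joint cumulant of $(\Xi(A_j))_{j\in B}$.

Index the arguments of $\varphi_1\otimes\dots\otimes\varphi_q$ by a table with $q$ rows, of lengths $k_1,\dots,k_q$. The moment-cumulant formula, first for product sets and then for bounded measurable functions, gives
\[
\E\prod_{a=1}^q\int\varphi_a\,d\Xi^{k_a}=\sum_\pi T_\pi,\qquad T_\pi=\int\varphi_1\otimes\dots\otimes\varphi_q\ d\bigotimes_{B\in\pi}\kappa_B ,
\]
where $\pi$ ranges over the partitions of the table. Link two rows if some block of $\pi$ meets both. The term $T_\pi$ factorizes over the connected components of this graph. So the joint cumulant of the $q$ integrals is the sum of the $T_\pi$ over connected $\pi$.

If $\pi$ has a singleton block, then $T_\pi=0$ because the kernels are canonical. If a block meets some row twice, then $T_\pi=0$ because $\kappa_B$ is carried by $\bigcup_i\X_i^B$. We show that $T_\pi\to0$ for each of the remaining connected partitions.

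\smallskip
\noindent{\it Case 1: all blocks are pairs.}
For a pair $B$, the measure $\kappa_B$ is the image of $\nu$ on the diagonal minus $\sum_i\mu_i\otimes\mu_i$. The second part contributes zero, again because the kernels are canonical. Thus $T_\pi$ is obtained by identifying the paired variables and integrating against $\nu$.

Choose two rows $a,a'$ linked by exactly $r\ge1$ pairs. Since $\pi$ is connected and $q\ge3$, we cannot have $r=k_a=k_{a'}$; say $r<k_a$. Integrating out these $r$ variables replaces the two kernels by $\varphi_a\star_r^r\varphi_{a'}$. Every remaining variable occurs in exactly two different factors. Applying the Cauchy--Schwarz inequality to one variable at a time, and then Lemma \ref{l:norms}(b), we get
\[
|T_\pi|\le\|\varphi_a\star_r^r\varphi_{a'}\|\prod_{c\ne a,a'}\|\varphi_c\|\le\|\varphi_a\|_{(r)}\prod_{c\ne a}\|\varphi_c\|\to0 .
\]

\smallskip
\noindent{\it Case 2: some block has at least three elements.}
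It suffices to bound the integral of $|\varphi_1|\otimes\dots\otimes|\varphi_q|$ against $\bigotimes_B\nu^{\sigma_B}$, for any choice of the partitions $\sigma_B$. Integrate the blocks one at a time, in order of nondecreasing size. For a block of size $b$, apply H\"older's inequality with $b$ exponents equal to $b$. This replaces each of the $b$ factors involved by its $L^b(\nu)$ norm in the relevant variable.

The integral is therefore at most a product of $q$ iterated norms, one for each row. Consider a row with kernel $\varphi$ of order $k$, and let $2\le b_1\le\dots\le b_k$ be the sizes of the blocks that meet it. Its iterated norm is $u_k$, where $u_0=|\varphi|$ and $u_j$ is the $L^{b_j}(\nu)$ norm of $u_{j-1}$ in one variable. With $b_0=2$, we claim that
\[
u_j^{b_j}\le\delta^{b_j-2}H_{k-j}\varphi,\qquad0\le j\le k .
\]
This is an equality for $j=0$. If it holds for some $j<k$, then $u_j\le\delta$, because $H_{k-j}\varphi\le\delta^2$. Hence $u_j^{b_{j+1}}\le\delta^{b_{j+1}-2}H_{k-j}\varphi$, and integrating one variable gives the claim for $j+1$.

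We conclude that $u_k\le\delta^{1-2/b_k}\|\varphi\|^{2/b_k}$. So all the iterated norms are bounded, and those of the rows with $b_k\ge3$ tend to zero. Hence $T_\pi\to0$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:gen} and Theorem \ref{t:vec}}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Asymptotically Gaussian sequences are light, so (i) implies (ii). By Propositions \ref{p:L} and \ref{p:S}, (ii) implies (iii). Assume (iii). For every $i$ and $\eps>0$,
\[
\int H_1f_k\,d\mu_i\le\eps+\int H_1f_k\,\one\{H_1f_k>\eps\}\,d\nu,
\]
so $\rho(F_n)\to0$ by \eqref{e:rho}. The centered variables $F_n'=\sum_kI_k(f_k')$ have bounded variances. By Proposition \ref{p:cum}, their cumulants of every order $q\ge3$ tend to zero. By the method of moments, they are asymptotically Gaussian. Since $\|F_n-F_n'\|\to0$, (i) follows.
\end{proof}

In the next proof, martingale convergence is upgraded from finitely many times to the whole path. A general principle of this kind is due to Aldous \cite{A89}; we give a direct argument.

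\begin{proof}[Proof of Theorem \ref{t:vec}]
Condition (iii) of Theorem \ref{t:gen} passes to each Hoeffding component. Condition (ii) is stable under linear combinations and under conditioning. This follows from Lemma \ref{l:light}, since $\rho$ is a seminorm and conditioning on $(X_i)_{i\in A_n}$ only deletes terms $F_J$. By the Cram\'er--Wold device, applied along subsequences with convergent covariances, every vector with coordinates in $\cG$ is asymptotically Gaussian.

Index $M_n$ and $\widehat M_n$ by $m=\lfloor Nt\rfloor$. The function $v(m)=\E|M_n(m)|^2$ is nondecreasing and bounded by a constant $C$. Its increments are at most $\sum_j\rho(F_n^j)^2=o(1)$. Given an integer $R\ge1$, we can thus choose $0=m_0\le\dots\le m_R=N$, depending on $n$, such that $v(m_l)-v(m_{l-1})\le C/R+o(1)$.

Put $M_n^R(m)=M_n(m_l)$, where $l$ is the largest index with $m_l\le m$, and define $\widehat M_n^R$ in the same way. The vector $(M_n(m_l))_{l\le R}$ has coordinates in $\cG$. It is therefore asymptotically Gaussian, and $\dbl(M_n^R,\widehat M_n^R)\to0$.

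Let $\eta>0$ and $\Delta_l=M_n(m_l)-M_n(m_{l-1})$. Doob's inequality for the submartingales $(|M_n(m)-M_n(m_{l-1})|-\eta)_+$, $m_{l-1}\le m\le m_l$, gives
\[
\P\big(\|M_n-M_n^R\|_\infty>2\eta\big)\le\frac1\eta\sum_{l=1}^R\E(|\Delta_l|-\eta)_+ .
\]
The $\Delta_l$ are asymptotically Gaussian and bounded in $L^2$. Up to an error $o(1)$, we may therefore replace them here by the corresponding increments $\widehat\Delta_l$ of $\widehat M_n$. Since $(x-\eta)_+\le x^4/\eta^3$ and $\E|\widehat\Delta_l|^4\le3(\E|\widehat\Delta_l|^2)^2$, we obtain
\[
\limsup_n\P\big(\|M_n-M_n^R\|_\infty>2\eta\big)\le\frac{3C^2}{\eta^4R}.
\]
The same bound holds for $\widehat M_n$, which has independent increments. Hence
\[
\limsup_n\dbl(M_n,\widehat M_n)\le4\eta+\frac{12C^2}{\eta^4R}.
\]
Let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Proposition \ref{p:tight}}

\begin{proof}[Proof of Theorem \ref{t:main}]
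Take $N=n$, $\X=[n]\times E$ and $F_n=W_n(1)$, so that $\rho(F_n)\to0$. Define
\[
\hat f_k\big((i_1,x_1),\dots,(i_k,x_k)\big)=n^{-k/2}\chi_k(x_1,\dots,x_k).
\]
Then $H_r\hat f_k=n^{-r}H_r\chi_k$, so (L') for the kernels $\hat f_k$ is exactly (L). For $a\in L^2(\nu^r)$, put $\bar a=n^{-r/2}\sum_{\mathbf i\in[n]^r}a(\mathbf i,\cdot)$. Then $\|\bar a\|\le\|a\|$, with equality if $a$ does not depend on $\mathbf i$, and
\[
\int\hat f_k\,(a\otimes b)\,d\nu^k=\int\chi_k\,(\bar a\otimes\bar b)\,d\mu^k .
\]
Hence $\|\hat f_k\|_{(r)}=\|\chi_k\|_{(r)}$, and (S') for the kernels $\hat f_k$ is exactly (S).

The canonical kernel $f_k$ of $F_n$ equals $\binom{n-k}{p-k}n^{k-p}\hat f_k$ if $i_1,\dots,i_k$ are distinct, and zero otherwise. The proportion of tuples with a repeated index is $O(1/n)$, so $\|f_k-\hat f_k/(p-k)!\|\to0$. For $x\ge0$ we have $(x-\eps)_+\le x\one\{x>\eps\}\le2(x-\eps/2)_+$. Thus (L') is equivalent to $\|(\sqrt{H_rf_k}-\eps)_+\|\to0$ for all $\eps>0$. By Lemma \ref{l:norms}(a), conditions (L') and (S') for the kernels $f_k$ are therefore equivalent to (L) and (S). Theorem \ref{t:gen} now shows that (i), (iii) and (iv) are equivalent.

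Since $Z_n(1)$ is standard normal, (ii) implies (i). Assume (i), and apply Theorem \ref{t:vec} to the $p$ Hoeffding components of $W_n(1)$. Then $M_n=(M_{n,k})_{k\le p}$, and the coordinates of $\widehat M_n$ can be realized as
\[
\alpha_k(n)\,B_k\Big(\tbinom{\nt}k\big/\tbinom nk\Big),\qquad k\in[p].
\]
The maps $(x_k)_k\mapsto\sum_kw_{n,k}x_k$ are Lipschitz for the uniform norm, uniformly in $n$. Also $\binom{\nt}k/\binom nk\to t^k$ uniformly in $t$. So (ii) follows from \eqref{e:W} and the continuity of Brownian paths.

For the last assertion, (ii) and $\alpha_k(n)\to\alpha_k$ clearly give $W_n\Longrightarrow Z$. Conversely, $W_n\Longrightarrow Z$ implies (i), and hence (iii) and $Z_n\Longrightarrow Z$. The covariance $\E[Z(s)Z(t)]=\sum_k\alpha_k^2s^pt^{p-k}$, $s\le t$, determines the coefficients. So every limit point of $(\alpha_k(n))_k$ equals $(\alpha_k)_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tight}]
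By Doob's inequality, $\E\|M_{n,k}\|_\infty^2\le4$. In view of \eqref{e:W}, it suffices to prove that $V_n(t)=\sum_kt^{p-k}M_{n,k}(t)$ is tight.

Fix $k$, and put $\varphi=\binom{n-k}{p-k}\psi_k/\sigma_n$. The jump of $M_{n,k}$ at time $(m+1)/n$ is $R_m(X_{m+1})$, where $R_m(x)=J_{k-1}^{(m)}(\varphi(\cdot,x))$. Its conditional variance given $X_1,\dots,X_m$ is at most
\[
Q:=\int\max_{0\le j<n}R_j(x)^2\,\mu(dx).
\]
For a.e.\ $x$, the sequence $(R_j(x))_j$ is a martingale. Doob's inequality gives
\[
\E Q\le4\binom{n-1}{k-1}\|\varphi\|^2=\frac{4k}n\,\alpha_k(n)^2\le\frac{4k}n .
\]
Let $\tau_n\le1$ be stopping times of $V_n$, let $\delta_n\to0$, and put $\tau_n'=(\tau_n+\delta_n)\wedge1$. Then $\lfloor n\tau_n\rfloor\le\lfloor n\tau_n'\rfloor$ are stopping times for the filtration of the sample, and they differ by at most $n\delta_n+1$. By optional stopping,
\[
\E\big[(M_{n,k}(\tau_n')-M_{n,k}(\tau_n))^2\big]\le(n\delta_n+1)\,\E Q\to0 .
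\]
The weights $t^{p-k}$ are bounded and Lipschitz, so $V_n(\tau_n')-V_n(\tau_n)\to0$ in $L^2$. Aldous' criterion completes the proof.
\end{proof}

\end{document}
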